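\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\fp}{^{\langle m\rangle}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title[Sharp Optimal Frac.\ $p$-Hardy Inequalities]{Optimal Hardy Inequalities with Sharp Constants for Fractional $p$-Laplacians on Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

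\begin{document}

\begin{abstract}
We construct strictly positive optimal Hardy weights for the fractional $p$-Laplacian $\Delta_p^\sigma$ on $\ZZ^d$ for all $d\geq1$, $p\in(1,\infty)$ and $\sigma\in(0,2/p)$, and we find the sharp constant at infinity. In the parabolic cases the origin is removed. For $\sigma<1$ and $p\sigma\neq d$, the continuum weight of Frank and Seiringer itself becomes optimal after a change on a finite set. On $\ZZ$, for $\sigma<1/p$, only its value at the origin has to be changed, so the Frank--Seiringer inequality holds on the integers with the same constant. The results also hold for the Riesz fractional $p$-Laplacian.
\\[4mm]
\noindent 2020 {\em Mathematics Subject Classification.} Primary 26D15; Secondary 26A33, 35J92, 39A12
\end{abstract}

\maketitle

\section{Introduction}

A graph carries a non-trivial $p$-Hardy inequality exactly when it is $p$-hyperbolic, which for $p=2$ means that its random walk is transient, see \cite{AFS}. One then asks how large the weight in the inequality can be. The notion of an optimal weight \cite{DFP,DP,KPP} makes this question precise.

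The model case is the inequality of Hardy and Landau,
\[ \sum_{n\geq1}|\phi(n)-\phi(n-1)|^p\geq\Big(\frac{p-1}{p}\Big)^p\sum_{n\geq1}\frac{|\phi(n)|^p}{n^p},\qquad \phi(0)=0 . \]
Its constant is that of the continuum, and there is an explicit optimal weight which exceeds the classical one at every point \cite{FKP,F2}. In the continuum, the sharp fractional analogue on $\RR^d$ is due to Frank and Seiringer \cite{FS}. This paper is about the fractional analogue on $\ZZ^d$.

For $p=2$, Keller and Nietschmann \cite{KN} proved that a weight of Ciaurri and Roncal \cite{CR} on $\ZZ$ is optimal. Hake, Keller and Pogorzelski \cite{HKP1,HKP2} treated $\ZZ^d$ for $2\sigma<d$. For general $p$, Dyda \cite{Dy} proved lattice inequalities with non-optimal constants. Weights on general graphs are constructed in \cite{F2,DKP}, in terms of a given superharmonic function or Green potential.

The closest earlier work is that of Fischer and Nietschmann \cite{FN}, who consider $d=1$ and $\sigma<1/p$. Their main theorem gives an optimal weight of order $|x|^{-p\sigma}$ which may change sign. They also make it positive by truncating the ground state, and they compute its constant at infinity.

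We improve this in three steps. Theorem~\ref{thm:main} removes the restrictions on $d$ and $\sigma$. Four regimes appear, two of them with logarithms and one with a non-Euclidean norm. Theorem~\ref{thm:exact} shows that in the whole range of \cite{FS} the optimal weight can be taken \emph{equal} to the continuum weight outside a finite set. Theorem~\ref{thm:Z} shows that in the range of \cite{FN} this finite set can be taken to be the origin.

As in \cite{FN}, we start from a candidate for the ground state. Following \cite{DP}, we cut it off by a function of the candidate itself, and one short estimate then proves criticality in all regimes. The main difficulty arises for $p<2$ and $d\geq2$. There, short edges tangent to a level set can dominate the $p$-Laplacian, so the lattice operator is not pointwise close to the continuous one. For supersolutions we use that these edges contribute with a good sign. For subsolutions we discard them and control the loss by an iteration over level sets.

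Section~\ref{s:setting} contains the setting, the results and the tools. Section~\ref{s:sign} studies the $p$-Laplacian of the candidate. The three theorems are proved in Sections~\ref{s:optimal}, \ref{s:exact} and~\ref{s:Z}.

\section{Setting the Scene}\label{s:setting}

Throughout, $d\in\NN$, $p\in(1,\infty)$ and $0<\sigma<1\vee\frac2p$. We write
\[ s=p\sigma,\qquad m=p-1,\qquad p'=\frac{p}{p-1},\qquad t\fp=|t|^m\sgn t . \]
Note that $\sigma\geq1$ implies $p\leq s<2$. By $f\sim g$ we mean $f/g\to1$ as $|x|\to\infty$.

\subsection{Fractional $p$-Laplacians on $\ZZ^d$}
Let $k$ be an even function on $\ZZ^d$ with $k(0)=0$ and $k>0$ elsewhere, such that for some $c>0$
\begin{equation}\label{eq:k}
k(z)=c|z|^{-d-s}\big(1+O(|z|^{-1})\big).
\end{equation}
With $\nabla_{x,y}f=f(x)-f(y)$, set
\[ \Delta_p^\sigma f(x)=\sum_y k(x-y)(\nabla_{x,y}f)\fp,\qquad \E(f)=\frac12\sum_{x,y}k(x-y)|\nabla_{x,y}f|^p . \]
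We apply $\Delta_p^\sigma$ only when the sum converges absolutely. There are two main examples. The \emph{Riesz kernel} is $k(z)=|z|^{-d-s}$. The \emph{spectral kernel}, defined for $\sigma<2/p$, is
\[ k(z)=\frac1{|\Gamma(-\frac s2)|}\int_0^\infty e^{-t\Delta_2}1_0(z)\frac{dt}{t^{1+s/2}},\qquad c=\frac{2^s\Gamma(\frac{d+s}2)}{\pi^{d/2}|\Gamma(-\frac s2)|}, \]
where $\Delta_2$ is the nearest neighbour Laplacian. It satisfies \eqref{eq:k} by \cite[Theorem~A.1]{HKP1}. For $d=1$ it gives the operator of \cite{FN}, and
\begin{equation}\label{eq:Gamma}
k(z)=c\,\frac{\Gamma(|z|-\frac s2)}{\Gamma(|z|+1+\frac s2)},\qquad z\neq0,
\end{equation}
see \cite[Section~2.2]{FN}.

\subsection{Hardy Weights}
Set
\[ \gamma=\frac{d-(s\wedge p)}{p},\qquad X=\begin{cases}\ZZ^d,&\gamma>0,\\ \ZZ^d\setminus\{0\},&\gamma\leq0.\end{cases} \]
Functions on $X$ are extended by zero, and $C_c(X)$ denotes the finitely supported ones. A function $w\geq0$ is a \emph{Hardy weight} on $X$ if
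\[ \E(\phi)\geq w_p(\phi):=\sum_xw(x)|\phi(x)|^p,\qquad\phi\in C_c(X). \]
It is \emph{critical} if there is no Hardy weight $\tilde w\gneq w$. In that case it has an Agmon ground state $\psi$, see Lemma~\ref{lem:null}. It is \emph{optimal} if moreover $w_p(\psi)=\infty$.

\subsection{Main Results}
For large $|x|$ we define a model weight $W$ and a profile $U$ as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|l|l}
\text{Case}&\text{Range}&W(x)&U(x)\\ \hline
\text{I}&\sigma<1,\ s\neq d& c\,\C\,|x|^{-s}&|x|^{-\gamma}\\
\text{II}&\sigma<1,\ s=d& c\,\C'\,|x|^{-d}(p'\log|x|)^{-p}&(\log|x|)^{1/p'}\\
\text{III}&\sigma=1& c\,\C''|\gamma|^p|x|^{-p}\log|x|&|x|^{-\gamma}(\log|x|)^{-1/p}\\
\text{IV}&\sigma>1&|\gamma|^p\rho(x)^{-p}&|x|^{-\gamma}\quad(d=1)
\end{array}
\]
Here, with any unit vector $e$,
\[ \C=\int_{|t|<1}\frac{\big|1-|t|^{-\gamma}\big|^p}{|t-e|^{d+s}}dt,\qquad
\C'=\int_{|t|<1}\frac{\big|\log|t|\big|^p}{|t-e|^{2d}}dt,\qquad
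\C''=\frac12\int_{S^{d-1}}|\omega_1|^pd\omega, \]
and $\rho$ is the norm dual to $H(\xi)=\big(\frac12\sum_zk(z)|\xi\cdot z|^p\big)^{1/p}$. In Case~IV with $d\geq2$, a profile $U\asymp|x|^{-\gamma}$ is defined in Section~\ref{ss:local}. At the remaining finitely many points, $W$ and $U$ are given arbitrary positive values. The number $2\C$ is the sharp constant of \cite[Theorem~1.1]{FS}, and the factor $2$ is due to the factor $\frac12$ in $\E$.

We call the parameters \emph{regular} if $d=1$ or $s<2(p-1)$. This holds whenever $p\geq2$. Non-regular parameters therefore have $p<2\leq d$, and so $\gamma>0$.

\begin{theorem}\label{thm:main}
Let $u=U\wedge\ep$ with $\ep>0$ small enough if $\gamma>0$, and $u=(U+M)1_X$ with $M$ large enough if $\gamma\leq0$. Set $w=\Delta_p^\sigma u/u^{p-1}$ on $X$.
\begin{enumerate}[label=(\alph*)]
\item The function $w$ is a strictly positive optimal Hardy weight on $X$.
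\item We have $\liminf_{|x|\to\infty}w(x)/W(x)=1$, and $w\sim W$ for regular parameters.
\item For all $\lambda>1$ and finite $K$, the inequality $\E\geq\lambda W_p$ fails on $C_c(X\setminus K)$.
\item If $\gamma\leq0$, then there is no non-zero Hardy weight on all of $\ZZ^d$.
\end{enumerate}
\end{theorem}

In Case~I no error term is needed at infinity, whether or not the parameters are regular.

\begin{theorem}\label{thm:exact}
Let $\sigma\in(0,1)$ and $p\sigma\neq d$. There is a strictly positive optimal Hardy weight on $X$ which equals $c\,\C|x|^{-p\sigma}$ outside a finite set. Moreover, every critical Hardy weight which is at least $c\,\C|x|^{-p\sigma}$ outside a finite set is optimal.
\end{theorem}

On the integers the inequality is global.

\begin{theorem}\label{thm:Z}
Let $d=1$ and $\sigma\in(0,\frac1p)$.
\begin{enumerate}[label=(\alph*)]
\item For the Riesz kernel and $u(x)=(1\vee|x|)^{\sigma-1/p}$, the function $w=\Delta_p^\sigma u/u^{p-1}$ is an optimal Hardy weight on $\ZZ$ with $w(0)>0$ and
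\[ w(x)>\C|x|^{-p\sigma}\qquad\text{for all }x\neq0 . \]
\item For both the spectral and the Riesz kernel there is $\lambda>0$ such that
\[ \E(\phi)\geq\lambda|\phi(0)|^p+c\,\C\sum_{x\neq0}\frac{|\phi(x)|^p}{|x|^{p\sigma}},\qquad\phi\in C_c(\ZZ), \]
and the weight on the right is optimal. The constant $c\,\C$ is sharp.
\end{enumerate}
\end{theorem}

\begin{remark}
The finite set in Theorem~\ref{thm:exact} cannot always be reduced to the origin. Fix $d$ and $p<2$, and let $\sigma\nearrow1$. Then $\C\to\infty$ by Fatou's lemma, while $\E(1_x)/c$ stays bounded for both kernels. So for $\sigma$ close to $1$, every Hardy weight is smaller than $c\,\C$ at the points with $|x|=1$.
\end{remark}

\subsection{Toolbox}
Let $u>0$ on $X$ and $w=\Delta_p^\sigma u/u^m$. Picone's inequality and Green's formula, see \cite{FS,F1}, state that
\begin{gather}
R_{x,y}(\phi,u):=|\nabla_{x,y}\phi|^p-(\nabla_{x,y}u)\fp\,\nabla_{x,y}\big(|\phi|^p/u^m\big)\geq0,\label{eq:Picone}\\
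\E(\phi)-w_p(\phi)=\frac12\sum_{x,y}k(x-y)R_{x,y}(\phi,u),\label{eq:GSR}
\end{gather}
where the quotient is $0$ off $X$. The first holds for all $\phi$ on $X$, the second for $\phi\in C_c(X)$. In particular, $\E\geq w_p$. Identity \eqref{eq:GSR} remains true if some edges are deleted from both $\E$ and $\Delta_p^\sigma$.

\begin{lemma}[Criticality, {\cite[Theorem~3.3]{F2}}]\label{lem:null}
Let $o\in X$. A Hardy weight $w$ is critical if and only if there are $0\leq\phi_n\in C_c(X)$, with $\phi_n(o)$ a positive constant, such that $\E(\phi_n)-w_p(\phi_n)\to0$. In this case there is, up to multiples, exactly one $\psi>0$ on $X$ with $\Delta_p^\sigma\psi\geq w\psi^m$ on $X$. It is called the Agmon ground state.
\end{lemma}

Any Hardy weight $w$ can thus be made critical by raising it at one point. Indeed,
\begin{equation}\label{eq:raise}
w+\lambda1_o\ \text{ is critical for }\ \lambda=\inf\{\E(\phi)-w_p(\phi):\phi\in C_c(X),\ \phi(o)=1\}.
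\end{equation}

Our test for criticality uses the energy densities
\[ E_\pm u(x)=\sum_yk(x-y)(\nabla_{x,y}u)_\pm^p . \]

\begin{lemma}[Cut-off]\label{lem:cut}
Let $u>0$ on $X$ with $|\log u(x)|\to\infty$ as $|x|\to\infty$, and assume
\begin{equation}\label{eq:growth}
\sum_{x\in X,\ |\log u(x)|\leq L}\big(E_+u+E_-u\big)(x)=O(L),\qquad L\to\infty.
\end{equation}
For $L\geq1$ let $\chi_L(t)=1\wedge(2-|\log t|/L)_+$ and $\phi_L=u\chi_L(u)\in C_c(X)$. Then $|\nabla\phi_L|\leq2|\nabla u|$, and as $L\to\infty$,
\[ \sum_{x,y}k(x-y)R_{x,y}(\phi_L,u)\to0,\qquad \E(\phi_L)\leq\sum_X\chi_L(u)^pE_+u+O(1). \]
\end{lemma}

\begin{proof}
Write $\chi=\chi_L$, so that $0\leq\chi\leq1$ and $|t\chi'(t)|\leq1/L$. Let $a=u(y)\leq u(x)=b$. H\"older's inequality gives
\[ R_{x,y}(\phi_L,u)\leq(b-a)^m\int_a^b\Big(|\chi+t\chi'|^p-\chi^p-p\chi^mt\chi'\Big)dt\lesssim\frac{(b-a)^p}{L^{p\wedge2}}. \]
Since $a\log(b/a)\leq b-a$, we also have
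\[ |\nabla_{x,y}\phi_L|\leq\chi(b)(b-a)+a|\chi(b)-\chi(a)|\leq\big(\chi(b)+L^{-1}\big)(b-a). \]
Only pairs with an endpoint in $\{|\log u|\leq2L\}$ contribute to either sum. Summing over them and using \eqref{eq:growth} proves the claims.
\end{proof}

\section{On the Sign and Size of $\Delta_p^\sigma U$}\label{s:sign}

The goal of this section is the following proposition.

\begin{proposition}[Asymptotics]\label{prop:asymp}
We have $E_\pm U\sim WU^p$ and $\Delta_p^\sigma U\geq(1-o(1))WU^m$. For regular parameters, $\Delta_p^\sigma U\sim WU^m$.
\end{proposition}

We write $r=|x|$ and $e=x/r$. Changing finitely many values of $U$ changes $\Delta_p^\sigma U(x)$ and $E_\pm U(x)$ by
\begin{equation}\label{eq:finite}
O\big(r^{-d-s}(1+U(x)^m)\big)\quad\text{and}\quad O\big(r^{-d-s}(1+U(x)^p)\big),
\end{equation}
respectively. Since $p\gamma<d$, this does not affect the proposition.

\subsection{The Range $\sigma<1$}
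In Case~II let $\Q$ consist of the single function $q(t)=\log|t|$ on $\RR^d\setminus\{0\}$. In Case~I let it consist of
\[ q_{\theta}(t)=1-(1-\theta)|t|^{-\gamma}-\theta|t|^{-\gamma-\delta},\qquad|\theta|\leq1,\quad0<\delta\leq\delta_0:=\tfrac12\min\{|\gamma|,\sigma,\tfrac1p\}. \]
The functions with $\theta\neq0$ are needed in Section~\ref{s:exact}. All estimates in this subsection are uniform in $q\in\Q$. Near the unit sphere, $q$ is $|t|-1$ times a smooth function of $|t|$ which is bounded away from zero, and which is positive if $\gamma>0$. Also,
\begin{equation}\label{eq:qgrowth}
1+|q(t)|^p\lesssim|t|^{-a}+|t|^b\qquad\text{for some }0\leq a<d,\ 0\leq b<s.
\end{equation}
With $t^*=t/|t|^2$, put
\[ I(q)=\int_{|t|<1}\frac{q(t)\fp+|t|^{s-d}q(t^*)\fp}{|t-e|^{d+s}}\,dt . \]
The numerator is $O(||t|-1|^p)$ near the unit sphere, so the integral converges. The next computation, by inversion, is essentially that of \cite{FS}.

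\begin{lemma}[The continuum integral]\label{lem:cont}
As $\ep\to0$,
\[ \int_{|t-e|>\ep}\frac{q(t)\fp}{|t-e|^{d+s}}dt=I(q)+O(\ep^{p-s}). \]
Moreover, $I(q_0)=\C$ in Case~I and $I(q)=0$ in Case~II. For either sign, the integral $\int_{\RR^d} q_\pm^p|t-e|^{-d-s}dt$ equals $\C$ for $q=q_0$, and $\C'$ in Case~II.
\end{lemma}

\begin{proof}
The set $\{|t-e|>\ep|t|^{1/2}\}$ is invariant under $t\mapsto t^*$. It differs from $\{|t-e|>\ep\}$ by a set of measure $O(\ep^{d+1})$ on which the integrand is $O(\ep^{m-d-s})$. The inversion multiplies the measure $|t-e|^{-d-s}dt$ by $|t|^{s-d}$. Applying it to the part $|t|>1$ gives the first claim. The others follow from $q_0(t^*)=-|t|^\gamma q_0(t)$, $s-d=-p\gamma$ and $\log|t^*|=-\log|t|$.
\end{proof}

\begin{lemma}[Lattice sums]\label{lem:sums}
There are $\vartheta\in(0,\frac12)$ and $0<\eta\leq\vartheta(p-s)$ such that
\begin{align}
r^s\sum_{y\neq0,\ |y-x|>r^{1-\vartheta}}k(x-y)\,q(y/r)\fp&=cI(q)+O(r^{-\eta}),\label{eq:far}\\
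r^s\sum_{|y-x|\leq r^{1-\vartheta}}k(x-y)\,q(y/r)\fp&\geq-O(r^{-\eta}).\label{eq:near}
\end{align}
For regular parameters, the left-hand side of \eqref{eq:near} is $O(r^{-\eta})$. Furthermore,
\begin{equation}\label{eq:power}
r^s\sum_{y\neq0}k(x-y)\,q(y/r)_\pm^p=c\int_{\RR^d}\frac{q(t)_\pm^p}{|t-e|^{d+s}}dt+o(1),
\end{equation}
and in Case~II this also holds with the exponent $p+1$.
\end{lemma}

\begin{proof}
Let $\ep=r^{-\vartheta}$ and $t=y/r$. By \eqref{eq:qgrowth}, the regions $|t|<\ep$ and $|t|>1/\ep$ contribute $O(\ep^{d-a}+\ep^{s-b})$, both to \eqref{eq:far} and to the integral in Lemma~\ref{lem:cont}. The rest of $\{|t-e|>\ep\}$ is bounded by three spheres. There the integrand is bounded and H\"older continuous of order $m\wedge1$, with constants polynomial in $1/\ep$. By \eqref{eq:k}, the Riemann sum over this region differs from $c$ times the integral by $O(\ep^{-N}r^{-(m\wedge1)})$, with $N$ independent of $\vartheta$. Taking $\vartheta$ and then $\eta$ small gives \eqref{eq:far}.

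The same splitting gives \eqref{eq:power} and its variant, since for $\nu>s$
\begin{equation}\label{eq:moment}
r^s\sum_{|z|\leq\ep r}k(z)(|z|/r)^\nu\lesssim\ep^{\nu-s}.
\end{equation}

For \eqref{eq:near}, we pair $y=x+z$ with $y=x-z$. Put $h=z/r$ and $a_\pm=|e\pm h|-1$, and let $\alpha$ be the radial derivative of $q$ on the unit sphere. Then
\[ q(e+h)\fp+q(e-h)\fp=\alpha\fp\big(a_+\fp+a_-\fp\big)+O(|h|^p). \]
If $d=1$, the bracket vanishes. In general, $|a_\pm|\leq|h|$ and $0\leq a_++a_-\lesssim|h|^2$, whence
\[ 0\leq a_+\fp+a_-\fp\lesssim|h|^{p\wedge2m}. \]
For regular parameters, \eqref{eq:moment} now gives the two-sided bound. Otherwise $\gamma>0$, so $\alpha>0$, and \eqref{eq:moment} gives the lower bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:asymp} for $\sigma<1$]
By \eqref{eq:finite} we may omit $y=0$ and use the formula for $U(y)$ at all $y\neq0$. In Case~I we have $1-U(y)/U(x)=q_0(y/r)$, and the two lemmas give the claim.

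In Case~II we have $U(y)/U(x)=(1+v)^a$ with $a=1/p'$ and $v=\log|y/r|/\log r$. Since $m(1-a)=a$, uniformly in $v\geq-1$,
\begin{align*}
\big(1-(1+v)^a\big)\fp&=-a^mv\fp+\tfrac12a^p|v|^p+O(|v|^{p+1}),\\
\big(1-(1+v)^a\big)_\pm^p&=a^pv_\mp^p+O(|v|^{p+1}).
\end{align*}
We sum against $k(x-y)$. The parameters are regular and $I(q)=0$, so the term $v\fp$ contributes $O(r^{-d-\eta})$. By \eqref{eq:power}, the terms of order $p$ contribute $(1+o(1))W(x)$ in each line, and the errors contribute $O(W(x)/\log r)$.
\end{proof}

\subsection{The Range $\sigma\geq1$}\label{ss:local}
Here $1<p\leq s<2$ and $r^{-s}=o(W)$. The profile has the form $U=G^{-a}(\log G)^{-b}$, where $G$ is convex on $\RR^d$ with $G\asymp|x|^n$ and $|DG|\lesssim|x|^{n-1}$ at infinity, and $a=\gamma/n$. We have $b=1/p$ in Case~III and $b=0$ in Case~IV. For $|z|\leq r/2$ let $v_z=G(x+z)/G(x)-1=O(|z|/r)$, and set
\[ S=\sum_{|z|\leq r/2}k(z)v_z\fp,\qquad S_\pm=\sum_{|z|\leq r/2}k(z)(v_z)_\pm^p . \]
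By convexity, $v_z+v_{-z}\geq0$. Hence each pair $\pm z$ makes a non-negative contribution to $S$.

Taylor's formula gives $1-U(x+z)/U(x)=\alpha v_z\big(1-\frac\beta2v_z+O(v_z^2)\big)$, where $\alpha=\alpha(x)\to a$ and $\beta=\beta(x)\to a+1$. We have $\sum_{|z|\leq r/2}k(z)|v_z|^{p+1}=O(r^{-s})$, because $s<p+1$. The terms with $|z|>r/2$ contribute $O(r^{-s})$ to $\Delta_p^\sigma U/U^m$ and to $E_\pm U/U^p$, because $-s<p\gamma<d$. Therefore
\begin{equation}\label{eq:chain}
\frac{\Delta_p^\sigma U}{U^m}=\alpha\fp\Big(S-m\beta\,\frac{S_++S_-}2\Big)+o(W),\qquad \frac{E_\pm U}{U^p}=|\alpha|^pS_\pm+o(W),
\end{equation}
with $S_+$ and $S_-$ interchanged if $\gamma<0$.

\begin{proof}[Proof of Proposition~\ref{prop:asymp} in Case III, and in Case IV for $d=1$]
Here $G=|x|$ and $a=\gamma$. With $h=z/r$,
\[ v_z=e\cdot h+\tfrac12\big(|h|^2-(e\cdot h)^2\big)+O(|h|^3). \]
Thus $S_\pm\sim\frac12r^{-p}\sum_{|z|\leq r/2}k(z)|e\cdot z|^p\sim|\gamma|^{-p}W$. If $d=1$, then $S=0$.

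Let $d\geq2$ and $\sigma=1$, and fix $\tau\in(0,1)$. On the cone $|e\cdot z|\geq\tau|z|$,
\[ v_z\fp+v_{-z}\fp=m|e\cdot h|^{p-2}\big(|h|^2-(e\cdot h)^2\big)+O_\tau(|h|^{p+1}). \]
We drop the pairs outside the cone, use \eqref{eq:k}, and then let $\tau\to0$. This gives
\[ \liminf_{r\to\infty}\frac{r^pS}{\log r}\geq\frac{cm}2\int_{S^{d-1}}|\omega_1|^{p-2}(1-\omega_1^2)\,d\omega=(d-1)\,c\,\C'', \]
since $m\int|\omega_1|^{p-2}=(p+d-2)\int|\omega_1|^p$. So $S\geq(d-1-o(1))|\gamma|^{-p}W$, and $\gamma>0$. In both situations the claim follows from \eqref{eq:chain} and $d-1-m(\gamma+1)=\gamma$.
\end{proof}

It remains to treat Case~IV with $d\geq2$. The natural choice for $G$ is $\rho^{p'}/p'$, the Legendre transform of $H^p/p$. However, the Hessian of $H^p$ is singular on every rational hyperplane, so we smooth first. For $b>0$ and $\ep=\ep(\xi)=1/\log(2+|\xi|)$, let
\[ \Psi(t,b)=m\int_0^t(t-\tau)(\tau^2+b^2)^{\frac{p-2}2}d\tau,\qquad F(\xi)=\frac12\sum_{z\neq0}k(z)\Psi\big(\xi\cdot z,\ep|\xi||z|\big), \]
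with $F(0)=0$. We define
\[ G(x)=\sup_{\xi\in\RR^d}\big(x\cdot\xi-F(\xi)\big),\qquad U=G^{-\gamma/p'} . \]

\begin{proof}[Proof of Proposition~\ref{prop:asymp} in Case IV for $d\geq2$]
\emph{Step 1: Derivatives of $F$.} By scaling in $\tau$, for $j\geq1$,
\[ 0\leq\frac{|t|^p}p-\Psi\lesssim|t|b^m,\qquad|\partial_b^j\partial_t\Psi|\lesssim b^{m-j},\qquad|\partial_b^j\Psi|\lesssim|t|b^{m-j}, \]
and the first derivatives of $\partial_t^2\Psi$ are $O(b^{p-3})$. The $j$-th derivatives in $\xi$ of $b=\ep|\xi||z|$ are $O(b|\xi|^{-j})$. Since $\sum k(z)|z|^p<\infty$, we obtain as $|\xi|\to\infty$
\[ F\sim H^p/p,\qquad D^2F=A+O(\ep^m|\xi|^{p-2}),\qquad|D^3F|\lesssim\ep^{-2}|\xi|^{p-3}, \]
where
\[ A=\frac m2\sum_{z\neq0}k(z)\big((\xi\cdot z)^2+\ep^2|\xi|^2|z|^2\big)^{\frac{p-2}2}z\otimes z,\qquad|\xi|^{p-2}\lesssim A\lesssim\ep^{-1}|\xi|^{p-2}. \]

\emph{Step 2: Derivatives of $G$.} The strictly concave function $x\cdot\xi-H(\xi)^p/p$ has maximum $\rho(x)^{p'}/p'$, attained at a point $\xi_0$ with $H(\xi_0)^p=\rho(x)^{p'}$. By scaling and compactness, $G\sim\rho^{p'}/p'$, and every maximizer $\xi$ in the definition of $G(x)$ satisfies $\xi=\xi_0+o(|\xi_0|)$. By Step~1, $F$ is strictly convex on the ball of radius $|\xi_0|/2$ about $\xi_0$ for large $r$, so $\xi$ is unique. Hence $DG(x)=\xi$, and the inverse function theorem gives $D^2G(x)=D^2F(\xi)^{-1}$. We have $|\xi|\asymp r^{p'-1}$ and $\ep\asymp1/\log r$, and therefore
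\[ \ep r^{p'-2}\lesssim D^2G\lesssim r^{p'-2},\qquad|D^3G|\lesssim\ep^{-2}r^{p'-3},\qquad\tr(A\,D^2G)=d+o(1). \]

\emph{Step 3: The sums.} By dominated convergence, $G^pS_\pm\sim H(\xi)^p\sim p'G$. To estimate $S$, let $a_+=G(x+z)-G(x)$ and $a_-=G(x)-G(x-z)$. Uniformly in $0<|z|\leq\sqrt r$, Step~2 yields
\[ a_\pm=\xi\cdot z+o(\ep|\xi||z|),\qquad a_+-a_-=(1+o(1))\,z\cdot D^2G(x)z . \]
As $p<2$, it follows that
\[ a_+\fp-a_-\fp=m\int_{a_-}^{a_+}|t|^{p-2}dt\geq(m-o(1))\big((\xi\cdot z)^2+\ep^2|\xi|^2|z|^2\big)^{\frac{p-2}2}z\cdot D^2G(x)z . \]
The terms with $|z|>\sqrt r$ contribute $O(\ep^{-1}r^{(p-s)/2})=o(1)$ to $\tr(AD^2G)$, and a non-negative amount to $S$. Thus $G^mS\geq d-o(1)$.

For $a=\gamma/p'$ we have $d-mp'(a+1)=\gamma$ and $\gamma a^mG^{-m}\sim W$. Inserting this in \eqref{eq:chain} proves the claim.
\end{proof}

\section{The Hardy Weight is Optimal}\label{s:optimal}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
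\emph{Positivity.} By Proposition~\ref{prop:asymp}, $\Delta_p^\sigma U>0$ outside a finite set $K_0$.

If $\gamma>0$, then $U\to0$, and we truncate as in \cite[Section~6]{FN}. Let $0<\ep<\min_{K_0}U$. Where $U\geq\ep$, the non-constant function $u$ is maximal, so $\Delta_p^\sigma u>0$. Elsewhere $\Delta_p^\sigma u\geq\Delta_p^\sigma U>0$.

If $\gamma\leq0$, then $U\to\infty$, and for $x\in X$
\[ \Delta_p^\sigma u(x)=\Delta_p^\sigma U(x)+k(x)\Big((U(x)+M)^m-(U(x)-U(0))\fp\Big). \]
This is at least $\Delta_p^\sigma U(x)$, and it is positive on $K_0\cap X$ for large $M$.

In both cases $w$ is a strictly positive Hardy weight by \eqref{eq:GSR}. Since $u\sim U$, and by \eqref{eq:finite}, Proposition~\ref{prop:asymp} holds with $u$ in place of $U$.

\emph{Optimality.} In Cases I, III and IV we have $Wu^p\asymp r^{-d}$ and $|\log u|\asymp\log r$. In Case~II we have $Wu^p\asymp r^{-d}/\log r$ and $\log u\asymp\log\log r$. Hence \eqref{eq:growth} holds, and $W_p(u)=\infty$. By \eqref{eq:GSR} and Lemmas~\ref{lem:cut} and~\ref{lem:null}, $w$ is critical with ground state $u$. As $w\geq(1-o(1))W$, we get $w_p(u)=\infty$. This proves (a).

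\emph{The constant.} By Lemma~\ref{lem:cut} and $E_+u\sim Wu^p$, we have $\E(\phi_L)\leq(1+o(1))W_p(\phi_L)$, where $W_p(\phi_L)\to\infty$. For large $L$ we have $\phi_L1_{X\setminus K}=\phi_L-u1_K$. Subtracting the fixed function $u1_K$ changes the seminorms $\E^{1/p}$ and $W_p^{1/p}$ by $O(1)$. This proves (c). Since $w$ is a Hardy weight, (c) implies $\liminf w/W\leq1$, which completes (b).

\emph{The origin.} Let $\gamma\leq0$. The functions $(1-u/T)_+\in C_c(\ZZ^d)$ tend to $1$ pointwise as $T\to\infty$. By \eqref{eq:growth} and $\sum_yk(y)u(y)^p<\infty$, their energy is $O(T^{-p}\log T)$. This proves (d).
\end{proof}

\section{On the Optimality of the Continuum Weight}\label{s:exact}

Throughout this section we are in Case~I. We bound ground states from below by comparing them with a small subsolution, as is done for the local operator in \cite{LLM}. For non-regular parameters, we obtain a subsolution only after deleting the short edges.

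Let $\vartheta,\eta$ be as in Lemma~\ref{lem:sums}, and fix $0<\delta<\delta_0\wedge\eta$. Put
\[ v_\pm(x)=|x|^{-\gamma}(1\pm|x|^{-\delta})\ \text{ for }|x|\geq2,\qquad v_\pm(x)=1\ \text{ for }|x|<2 . \]
Call a pair $x,y$ \emph{long} if $|x-y|>(|x|\wedge|y|)^{1-\vartheta}$, and \emph{short} otherwise. Let $\Delta^\sharp$ and $\E^\sharp$ be the operator and the energy formed with the long pairs only.

\begin{lemma}[Barriers]\label{lem:barrier}
Let $v=v_+1_X$. There is $c_1>0$ such that, outside a finite set,
\[ \frac{\Delta_p^\sigma v_-}{v_-^m}\geq W+c_1r^{-s-\delta},\qquad w^\sharp:=\frac{\Delta^\sharp v}{v^m}\leq W-c_1r^{-s-\delta}. \]
\end{lemma}

\begin{proof}
We first differentiate $I(q_\theta)$ at $\theta=0$ under the integral. Near the unit sphere this is allowed, because the numerator is $(1-|t|)^p$ times a smooth function of $(\theta,|t|)$. On the rest of the unit ball, $q_\theta/q_0=1+O(|\theta||t|^{-\delta})$ at both $t$ and $t^*$. Since $|(1+a)\fp-1|\lesssim|a|+|a|^p$, the difference quotients there are dominated by a multiple of
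\[ |t|^{-p\delta}\big(|q_0(t)|^m+|t|^{s-d}|q_0(t^*)|^m\big), \]
which is integrable as $p\delta<s\wedge1$. We obtain
\[ \frac{d}{d\theta}I(q_\theta)\Big|_{\theta=0}=m\int_{|t|<1}\frac{|q_0(t)|^{p-2}|t|^{-\gamma}\big(2-|t|^\delta-|t|^{-\delta}\big)}{|t-e|^{d+s}}dt<0 . \]

For $|y|\geq2$ we have $1-v_\pm(y)/v_\pm(x)=q_\theta(y/r)$ with $\theta=\pm r^{-\delta}/(1\pm r^{-\delta})$. By \eqref{eq:finite}, the points $|y|<2$ affect the two quotients in the lemma only by $o(r^{-s-\delta})$. The first inequality now follows from \eqref{eq:far}, \eqref{eq:near} and $\delta<\eta$.

For the second, let $\ep=r^{-\vartheta}$. All pairs with $|x-y|>\ep r$ are long. The other long pairs have $(1-\ep)\ep r<|x-y|\leq\ep r$. As $\ep^2r\geq1$, there are $O(\ep^{d+1}r^d)$ such $y$, and each contributes $O((\ep r)^{-d-s}\ep^m)$ to $w^\sharp(x)$. The total is $O(r^{-s-\eta})$, so \eqref{eq:far} gives the claim.
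\end{proof}

\begin{proposition}[Lower bound for supersolutions]\label{prop:lower}
Let $\psi>0$ on $X$ satisfy $\Delta_p^\sigma\psi\geq W\psi^m$ outside a finite set. Then $\psi(x)\gtrsim|x|^{-\gamma}$ for $x\neq0$.
\end{proposition}

\begin{proof}
For $\lambda>0$ set
\[ A_\lambda=\{x\in X:\psi(x)<\lambda v(x)\},\qquad a(\lambda)=\sum_{x\in A_\lambda}|x|^{-d-\delta}. \]
Since $\psi>0$, the set $A_\lambda$ avoids any given finite set for small $\lambda$, and $a(\lambda)\to0$ as $\lambda\to0$. We only consider $\lambda$ so small that $|x|$ is large on $A_\lambda$, and that the assumption and Lemma~\ref{lem:barrier} hold there. We have to show that some $A_\lambda$ is empty.

By \eqref{eq:power}, $E_\pm v\lesssim r^{-d}$, so Lemma~\ref{lem:cut} applies to $v$. Let $\phi=\lambda v\chi_L(v)$ and $f=(\phi^p-\psi^p)_+$. Then $f$ is finitely supported in $A_\lambda$, and Green's formula gives
\[ \sum_XWf\leq\frac12\sum_{x,y}k(x-y)T_{x,y},\qquad T_{x,y}=(\nabla_{x,y}\psi)\fp\,\nabla_{x,y}(f/\psi^m). \]
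Note that $f/\psi^m=(\phi\vee\psi)^p/\psi^m-\psi$. Using first \eqref{eq:Picone} and then the convexity of $|\cdot|^p$, we get
\[ T\leq|\nabla(\phi\vee\psi)|^p-|\nabla\psi|^p\leq|\nabla\phi|^p-|\nabla(\phi\wedge\psi)|^p . \]
By \eqref{eq:GSR} for the long pairs and Lemma~\ref{lem:cut}, the long pairs contribute at most
\[ \E^\sharp(\phi)-\E^\sharp(\phi\wedge\psi)\leq w^\sharp_p(\phi)+o(1)-w_p^\sharp(\phi\wedge\psi)=\sum_Xw^\sharp f+o(1),\qquad L\to\infty . \]
For short pairs we use that $T\leq(2\lambda)^p|\nabla v|^p$, and that $T_{x,y}=0$ unless $x$ or $y$ lies in $A_\lambda$. For a short pair with $|x|$ large, $|\nabla_{x,y}v|\lesssim v(x)|x-y|/|x|$. By \eqref{eq:moment}, the short pairs thus contribute $O\big(\lambda^p\sum_{A_\lambda}|x|^{-d-\eta}\big)$.

Now $W-w^\sharp\geq c_1r^{-s-\delta}$ on $A_\lambda$, and $v^p\asymp r^{s-d}$. Letting $L\to\infty$ yields
\[ \sum_{x\in A_\lambda}|x|^{-d-\delta}\Big(1-\frac{\psi(x)^p}{\lambda^pv(x)^p}\Big)\lesssim\sum_{x\in A_\lambda}|x|^{-d-\eta}\leq a(\lambda)^{1+\kappa},\qquad\kappa=\frac{\eta-\delta}{d+\delta}>0, \]
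with a constant independent of $\lambda$. The last step uses that $|x|^{-d-\delta}\leq a(\lambda)$ for each $x\in A_\lambda$. Consequently,
\[ (1-\lambda'/\lambda)\,a(\lambda')\lesssim a(\lambda)^{1+\kappa},\qquad0<\lambda'<\lambda . \]

We finish with Stampacchia's iteration \cite{St}. The numbers $a_j=a\big(\lambda(1+2^{-j})/2\big)$ satisfy $a_{j+1}\leq C2^ja_j^{1+\kappa}$. Choose $\lambda$ so small that $Ca_0^\kappa\leq2^{-1/\kappa}$. By induction, $a_j\leq2^{-j/\kappa}a_0$. Hence $a(\lambda/2)=0$, that is, $A_{\lambda/2}=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $w$ be critical with $w\geq W$ outside a finite set, and let $\psi$ be its ground state. Proposition~\ref{prop:lower} gives $w\psi^p\gtrsim|x|^{-d}$ at infinity, so $w$ is optimal.

For existence, apply the positivity step of Section~\ref{s:optimal} to $v_-$ in place of $U$. By Lemma~\ref{lem:barrier}, this gives a strictly positive Hardy weight $w$ with
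\[ w\geq(W+c_1r^{-s-\delta})\big(1-O(r^{-|\gamma|})\big) \]
at infinity, where the last factor accounts for the added constant $M$ if $\gamma<0$. Since $\delta<|\gamma|$, we have $w\geq W$ outside a finite set. Lower $w$ to $W$ outside that set, and then raise it at one point as in \eqref{eq:raise}. The result is critical, and hence optimal by the first part.
\end{proof}

\section{The Sharp Inequality on the Integers}\label{s:Z}

Let $d=1$ and $s<1$, so that $\gamma=(1-s)/p\in(0,1)$. The weight in Theorem~\ref{thm:Z}~(a) is a Riemann sum for the integral in Lemma~\ref{lem:cont}. We have to show that it exceeds this integral for every mesh size.

We use two classical facts. First, if $f''$ is non-negative and convex, then
\begin{equation}\label{eq:mid}
0\leq\int_{z-1/2}^{z+1/2}f-f(z)\leq\frac{f'(z+\frac12)-f'(z-\frac12)}{24}.
\end{equation}
Indeed, the middle term equals $\frac12\int_0^{1/2}(\frac12-t)^2(f''(z+t)+f''(z-t))dt$. The first factor decreases and the second increases, so Chebyshev's integral inequality applies. The second fact is Kaluza's theorem \cite{Ka}: if $(c_n)$ is positive and log-convex with $c_0=1$, then the power series $1-1/\sum_nc_nt^n$ has non-negative coefficients.

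\begin{lemma}[Power sums]\label{lem:powers}
For $\beta>-1$ and $n\in\NN_0$, the number $\int_0^{n+1/2}z^\beta dz-\sum_{z=1}^nz^\beta$ is positive. If $\beta\leq1$, it is at least $2^{-\beta}/6$.
\end{lemma}

\begin{proof}
The interval $(0,\frac12)$ contributes $2^{-\beta}/(2\beta+2)$. If $\beta\notin(0,1)$, the remaining unit intervals contribute non-negative amounts by convexity. If $0<\beta\leq1$, then \eqref{eq:mid} for $-z^\beta$ gives
\begin{equation}\label{eq:concave}
\sum_{j\geq1}\Big(j^\beta-\int_{j-1/2}^{j+1/2}z^\beta dz\Big)\leq\frac{\beta2^{-\beta}}{12},
\end{equation}
with non-negative terms. It remains to note that $\frac14-\frac1{12}=\frac16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}~(a)]
The function $u$ is maximal at $0$, so $w(0)>0$. Once the lower bound is known, optimality follows as in Section~\ref{s:optimal}, since $u=U$ outside a finite set. By symmetry we fix $x\in\NN$. For real $y,z>0$ with $z\neq x$ in the last formula, put
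\[ k(z)=z^{-1-s},\qquad h(y)=\big(1-(x/y)^\gamma\big)\fp,\qquad B(z)=h(x+z)+h(|x-z|), \]
and let $B(x)=h(2x)+h(1)$. By the definition of $w$ and Lemma~\ref{lem:cont},
\[ w(x)=\sum_{z\geq1}k(z)B(z),\qquad\C x^{-s}=\int_0^\infty kB . \]
The function $h$ is increasing. We write $N=-h\geq0$ on $(0,x]$, and note that
\begin{equation}\label{eq:reflect}
h(y)\leq(y/x)^{\gamma m}h(y)=N(x^2/y),\qquad y\geq x .
\end{equation}
Let $A=(\gamma/x)^m$ and $D(z)=\int_{z-1/2}^{z+1/2}kB-k(z)B(z)$. The sum gains over the integral for $z<x$ and at $z=x$. The two gains are measured by
\[ \Lambda_0=\begin{cases}\dfrac{Am2^{s-m}}{6x},&m\leq1,\\[1mm]0,&m>1,\end{cases}\qquad\Lambda_1=2k(x)\int_0^{1/2}\big(N(t)-N(1)\big)dt>0 . \]
We show that they cover all losses.

\emph{Step 1: The terms $z<x$.} The Taylor coefficients of $P(t)=((1-t)^{-\gamma}-1)/(\gamma t)$ satisfy $c_0=1$ and $c_{n+1}/c_n=(n+1+\gamma)/(n+2)$, which increases in $n$. By Kaluza's theorem, $P^m=(1-(1-1/P))^{-m}$ is a power series on $(-1,1)$ with non-negative coefficients. Hence, for $0<z<x$,
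\[ N(x-z)=\sum_{i\geq0}a_iz^{m+i},\qquad h(x+z)=\sum_{i\geq0}(-1)^ia_iz^{m+i}, \]
with $a_i\geq0$, $a_0=A$ and $a_1=Am(1+\gamma)/(2x)$. So $k(z)B(z)=-2\sum_{i\text{ odd}}a_iz^{m+i-1-s}$ on $(0,x)$. Applying Lemma~\ref{lem:powers} to each term gives
\begin{equation}\label{eq:step1}
w(x)-\C x^{-s}\geq\Lambda_0-\sum_{z\geq x}D(z).
\end{equation}

\emph{Step 2: The term $z=x$.} If $m\leq1$, then $h$ is concave on $[x,\infty)$, and we set $M=0$. If $m>1$, we set $M=\max_{y\geq x}h'(y)$. We claim that
\begin{equation}\label{eq:M}
k(x)M\leq\Lambda_1 .
\end{equation}
Indeed, for $m>1$ the function $n(t)=t|N'(t)|=m\gamma((x/t)^\gamma-1)^{m-1}(x/t)^\gamma$ decreases on $(0,x]$. For $y\geq x$ and $t=x^2/y$ we have $yh'(y)\leq n(t)$, and so
\[ h'(y)\leq\frac{tn(t)}{x^2}\leq\frac1{x^2}\int_0^xn\leq\int_0^1n\leq\int_0^1(2\tau\wedge1)|N'(\tau)|\,d\tau=\frac{\Lambda_1}{k(x)}. \]

For $0<t<\frac12$, let $\tilde k(t)$ and $\tilde B(t)$ be the means of the values of $k$ and $B$ at $x\pm t$. Since $k(x+t)\leq k(x-t)$ and $B(x+t)\geq B(x-t)$, the corresponding mean of $kB$ is at most $\tilde k\tilde B$. Moreover,
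\[ k(x)\leq\tilde k(t)\leq\tfrac52k(x),\qquad\tilde B(t)\leq h(2x)-N(t)+\tfrac12tM, \]
and $h(2x)-N(t)\leq0$ by \eqref{eq:reflect}. Integrating in $t$ yields
\begin{equation}\label{eq:step2}
D(x)\leq-\Lambda_1+\tfrac5{16}k(x)M\leq-\tfrac{11}{16}\Lambda_1 .
\end{equation}

\emph{Step 3: The terms $z>x$.} Let $g=|k'|/24$. This function decreases, and $g(x)\leq k(x)/12$. Define the linear functionals
\[ L_z(f)=\int_{-1/2}^{1/2}k(z+t)\big(f(z+t)-f(z)\big)dt+g(z+\tfrac12)\big(f(z+1)-f(z)\big). \]
By \eqref{eq:mid},
\[ \Big(\int_{z-1/2}^{z+1/2}k-k(z)\Big)B(z)\leq\big(g(z-\tfrac12)-g(z+\tfrac12)\big)B(z)_+ . \]
On $(x,\infty)$ the function $B$ is increasing and bounded above. Summation by parts therefore gives
\[ \sum_{z>x}D(z)\leq g(x+\tfrac12)B(x+1)_++\sum_{z>x}L_z(B). \]
By \eqref{eq:reflect} and $x^2/(2x+1)\geq\frac13$, we have $B(x+1)\leq N(\frac13)-N(1)\leq\frac32\Lambda_1/k(x)$. So the first term is at most $\Lambda_1/8$. In Steps~4 and~5 we prove
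\begin{equation}\label{eq:goal}
\sum_{z>x}L_z(B)\leq\Lambda_0+\tfrac5{12}\Lambda_1 .
\end{equation}
Together with \eqref{eq:step1} and \eqref{eq:step2}, this gives the desired bound
\[ w(x)-\C x^{-s}\geq\big(\tfrac{11}{16}-\tfrac18-\tfrac5{12}\big)\Lambda_1=\tfrac7{48}\Lambda_1>0 . \]

Both steps use that, by the convexity of $|k'|$,
\begin{equation}\label{eq:odd}
k(z-t)-k(z+t)\geq48\,t\,g(z),\qquad 0\leq t\leq\tfrac12 .
\end{equation}
Thus $L_z(\mathrm{id})\leq-2g(z)+g(z+\frac12)\leq0$. Comparing with a tangent line, we see that $L_z(f)\leq0$ whenever $f$ is increasing and concave on $[z-\frac12,z+1]$.

\emph{Step 4: Proof of \eqref{eq:goal} for $m>1$.} Here $h$ is $C^1$, and $h'$ decreases on $(0,x]$. On $[x,\infty)$, $h'$ is a multiple of $(1-\tau)^{m-1}\tau^{1+1/\gamma}$ with $\tau=(x/y)^\gamma$, so it increases from $0$ to $M$ and then decreases. Hence the positive variation of $B'$ on $(x,\infty)$ is at most $2M$.

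We have $B(z+t)-B(z)\leq tB'(z)+|t|V$, where $V$ is the positive variation of $B'$ on the interval with endpoints $z$ and $z+t$. The linear term contributes at most $0$ to $L_z(B)$. Summing over $z$ and using \eqref{eq:M}, we get
\[ \sum_{z>x}L_z(B)\leq\big(\tfrac18+\tfrac1{12}\big)k(x)\cdot2M\leq\tfrac5{12}\Lambda_1 . \]

\emph{Step 5: Proof of \eqref{eq:goal} for $m\leq1$.} Let $f(z)=-A(2x-z)^m$ on $(x,2x]$ and $f(z)=h(z-x)$ on $[2x,\infty)$. By Step~1,
\[ B(z)-f(z)=h(x+z)-\sum_{i\geq1}a_i(2x-z)_+^{m+i} \]
is increasing and concave on $(x,\infty)$. So is $f$ on $[2x,\infty)$. It therefore suffices to bound $\sum_{x<z\leq2x}L_z(f)$.

Consider $z=2x-j$ with $1\leq j<x$. Since $k$ decreases and $f$ increases, Chebyshev's inequality and \eqref{eq:concave} bound the sum of the integrals in these $L_z(f)$ by $Ak(x)m2^{-m}/12$. The other term of $L_z(f)$ is $Ag(z+\frac12)(j^m-(j-1)^m)$. It is at most $Amg(x)$ for $j\geq2$, and at most $3Ag(2x)$ for $j=1$.

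For $z=2x$, we use $h(x+t)\leq At^m$ and \eqref{eq:odd} to get
\[ L_{2x}(f)\leq Ag(2x)\Big(1-48\int_0^{1/2}t^{m+1}dt\Big)\leq Ag(2x)\big(1-4\cdot2^{-m}\big). \]
Adding $3Ag(2x)$ gives $4Ag(2x)(1-2^{-m})\leq Amg(x)$. Altogether,
\[ \sum_{z>x}L_z(B)\leq Am\Big(\frac{2^{-m}k(x)}{12}+xg(x)\Big)\leq\frac{Am2^{-m}(2+s)}{12x}\leq\Lambda_0, \]
where we used $k(x)\leq1/x$, $xg(x)\leq(1+s)/(24x)$, $2^{-m}\geq\frac12$ and $2+s\leq2^{1+s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}~(b)]
Both kernels satisfy $k(z)\geq c|z|^{-1-s}$. To see this for the spectral kernel, let $Q(z)=z^{1+s}k(z)$ for $z\in\NN$. By \eqref{eq:Gamma} and the convexity of $\operatorname{artanh}$ on $[0,1)$,
\[ \frac12\log\frac{Q(z+1)}{Q(z)}=(1+s)\operatorname{artanh}\frac1{2z+1}-\operatorname{artanh}\frac{1+s}{2z+1}<0 . \]
So $Q$ decreases to its limit $c$.

By part (a), the function equal to $cw(0)>0$ at the origin and to $c\,\C|x|^{-s}$ elsewhere is thus a Hardy weight for either kernel. We raise it at the origin as in \eqref{eq:raise}. The resulting weight is critical, and hence optimal by Theorem~\ref{thm:exact}. The constant is sharp by Theorem~\ref{thm:main}~(c).
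\end{proof}

\begin{thebibliography}{HKP2}
\footnotesize

\bibitem[AFS]{AFS} A.~Adriani, F.~Fischer and A.~G.~Setti, \emph{Characterizations of $p$-parabolicity on graphs}, arXiv:2507.13696.

\bibitem[CR]{CR} \'O.~Ciaurri and L.~Roncal, \emph{Hardy's inequality for the fractional powers of a discrete Laplacian}, J. Anal. 26 (2018).

\bibitem[DKP]{DKP} U.~Das, M.~Keller and Y.~Pinchover, \emph{Strictly positive optimal Hardy weights on manifolds and graphs via Green potentials}, arXiv:2610.02365.

\bibitem[DFP]{DFP} B.~Devyver, M.~Fraas and Y.~Pinchover, \emph{Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon}, J. Funct. Anal. 266 (2014).

\bibitem[DP]{DP} B.~Devyver and Y.~Pinchover, \emph{Optimal $L^p$ Hardy-type inequalities}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016).

\bibitem[Dy]{Dy} B.~Dyda, \emph{Fractional and non-fractional Hardy inequality on a lattice $\ZZ^d$}, arXiv:2506.08273.

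\bibitem[F1]{F1} F.~Fischer, \emph{A non-local quasi-linear ground state representation and criticality theory}, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem[F2]{F2} F.~Fischer, \emph{On the optimality and decay of $p$-Hardy weights on graphs}, Calc. Var. Partial Differential Equations 63 (2024), arXiv:2212.07728.

\bibitem[FKP]{FKP} F.~Fischer, M.~Keller and F.~Pogorzelski, \emph{An improved discrete $p$-Hardy inequality}, Integral Equations Operator Theory 95 (2023).

\bibitem[FN]{FN} F.~Fischer and M.~Nietschmann, \emph{Optimal Hardy inequalities for fractional $p$-Laplacians on the integers}, arXiv:2609.37336.

\bibitem[FS]{FS} R.~L.~Frank and R.~Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. 255 (2008).

\bibitem[HKP1]{HKP1} P.~Hake, M.~Keller and F.~Pogorzelski, \emph{Optimal Hardy inequality for fractional Laplacians on the lattice}, arXiv:2601.00902.

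\bibitem[HKP2]{HKP2} P.~Hake, M.~Keller and F.~Pogorzelski, \emph{Supersolution construction and optimal Hardy inequality for fractional Laplacians}, arXiv:2607.24169.

\bibitem[Ka]{Ka} Th.~Kaluza, \emph{\"Uber die Koeffizienten reziproker Potenzreihen}, Math. Z. 28 (1928).

\bibitem[KN]{KN} M.~Keller and M.~Nietschmann, \emph{Optimal Hardy inequality for fractional Laplacians on the integers}, Ann. Henri Poincar\'e 24 (2023).

\bibitem[KPP]{KPP} M.~Keller, Y.~Pinchover and F.~Pogorzelski, \emph{Optimal Hardy inequalities for Schr\"odinger operators on graphs}, Comm. Math. Phys. 358 (2018).

\bibitem[LLM]{LLM} V.~Liskevich, S.~Lyakhova and V.~Moroz, \emph{Positive solutions to nonlinear $p$-Laplace equations with Hardy potential in exterior domains}, J. Differential Equations 232 (2007).

\bibitem[St]{St} G.~Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 15 (1965).

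\end{thebibliography}
\end{document}
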